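# Convergent Lee-Huang-Yang dynamics from a Wigner representation with a matched dispersion

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a truncated Wigner representation of the three-dimensional Bose gas that reproduces the Lee-Huang-Yang (LHY) correction to nonuniform, time-dependent densities, without fitting or a local density approximation. The field equation stays cubic. Only the kinetic energy of the high-momentum modes is changed, and the bare interaction has a closed form. For smooth potentials, including ones switched on suddenly, we prove that the error due to the momentum cutoff $k_c$ is $O(k_c^{-3})$ at LHY order. The same rate holds for the energy at every density and flow velocity, where a positivity identity shows that no smooth dispersion can improve on it. In contrast, the spherical cutoff of the recent energy-matching scheme leaves a dynamical error of LHY order that survives $k_c\to\infty$, however the bare interaction and condensate density are tuned.

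## 1 Introduction

The LHY term is the leading effect of quantum fluctuations in a dilute Bose gas [1], and it is what stabilises quantum droplets [2]. Time-dependent calculations usually add it to the Gross-Pitaevskii equation (GPE) as a function of the local density. This presupposes a gas that changes little over a healing length and a healing time.

Ng, Kruk and Deuar [3] recently proposed to generate the LHY physics from the noise of the truncated Wigner approximation (TWA) [4,5]. They fit a bare interaction $g_0$ and a condensate density $n_0$ until one uniform state at rest has the expected energy and density. In three dimensions (3D) they combine this with a spherical momentum cutoff. Such a fit leaves open whether the subsequent evolution is correct at LHY order.

Our aim is to settle this question in 3D, where the ultraviolet divergence is strongest. We show that the answer is negative for the spherical cutoff. We then replace the fit by a choice of kinetic energy, made once for all densities and potentials, for which both the energy and the dynamics converge.

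Several ingredients come from earlier work. At fixed cutoff the TWA is known to contain the first quantum correction [5,6]. Moss [7] has recently rederived this and discussed the vacuum energy of the omitted modes. The first correction to the time-dependent GPE goes back to Castin and Dum [8], and the lattice coupling used below is the standard one [9].

Closest to our approach is the analysis of two-body scattering in Fermi gases by Werner and Castin [10]. They found that a spherical cutoff produces a term linear in the pair momentum. They also identified two effective ranges of lattice models and proposed cancelling them through the dispersion. Our conditions $A=B=0$ are theirs in different notation. An alternative is to add further interactions, as Klein, Lee and Meißner did for one-dimensional bosons [11]. What we add is the control of the many-body, nonequilibrium LHY correction, with error bounds for the full nonlinear TWA, and the limit on what a dispersion can achieve.

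Sec. 2 sets up the description. Sec. 3 treats the energy, Sec. 4 constructs the dispersion and proves that its rate is optimal, and Sec. 5 treats the dynamics. The appendices contain the technical estimates. All results are analytical.

## 2 Basics of the lattice and Wigner descriptions

### 2.1 Hamiltonian

We set $\hbar=m=1$ and $g=4\pi a$, with $a>0$ the scattering length. The gas occupies a periodic cube of side $L$, with lattice spacing $\pi/k_c$ and cell volume $\Delta v$. Momenta lie in $\Gamma=(2\pi/L)\mathbb Z^3$ modulo $2k_c$, and $|k|$ refers to the zone $[-k_c,k_c)^3$. The field contains the modes in a set $\mathcal M$, with projector $\mathcal P$, and

$$
\hat H=\sum_{k\in\mathcal M}\epsilon_k\hat a_k^\dagger\hat a_k+\Delta v\sum_x\Big[V(x,t)\hat\Psi^\dagger\hat\Psi+\frac{g_0}{2}\hat\Psi^{\dagger2}\hat\Psi^2\Big].\tag{1}
$$

We compare two regularisations.

- **Spherical cutoff:** $\mathcal M=\{|k|\le k_c\}$ and $\epsilon_k=k^2/2$.
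- **Periodic lattice:** all modes are kept, and $\epsilon_k=k_c^2\,e(k/k_c)$ with $e$ *admissible*. This means that $e$ is $C^4$, has period 2 in each coordinate and cubic symmetry, is positive off $2\mathbb Z^3$, and equals $q^2/2$ for $|q|\le\rho$, for some $0<\rho<1$.

### 2.2 Truncated Wigner representation

Let $n$ be the mean density and $\mu=gn$. As in [3], the initial state is a coherent condensate with a Bogoliubov vacuum:

$$
\Psi_{\rm W}(x,0)=\sqrt{n_0}+\chi(x,0),\qquad
\chi(x,0)=L^{-3/2}\sum_{k\in\mathcal M}\big(u_k\beta_ke^{ik\cdot x}-v_k\bar\beta_ke^{-ik\cdot x}\big).\tag{2}
$$

The $\beta_k$ are independent complex Gaussians with $\langle|\beta_k|^2\rangle=\tfrac12$. We take $u_0=1$, $v_0=0$, and otherwise

$$
v_k^2=u_k^2-1=\frac12\Big(\frac{\epsilon_k+\mu}{\omega_k}-1\Big),\qquad u_kv_k=\frac{\mu}{2\omega_k},\qquad \omega_k=\sqrt{\epsilon_k(\epsilon_k+2\mu)}.\tag{3}
$$

For dynamics we use units with $\mu=1$, so that $g=(4\pi)^{3/2}\sqrt{na^3}$ is the small parameter. After removing a phase $e^{-it}$, the TWA equation and density are

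$$
i\partial_t\Psi_{\rm W}=\mathcal P\big[\epsilon(-i\nabla)+V-1+g_0(|\Psi_{\rm W}|^2-\delta_{\mathcal P})\big]\Psi_{\rm W},\qquad n_{\rm W}=\langle|\Psi_{\rm W}|^2\rangle-\tfrac12\delta_{\mathcal P},\tag{4}
$$

where $\delta_{\mathcal P}=|\mathcal M|/L^3$.

### 2.3 Dynamics at LHY order

Fix $L$, a time $T$, and a real periodic potential $V$ that is smooth for $0\le t\le T$. It need not vanish at $t=0$. We assume that the continuum GPE

$$
i\partial_t\phi=\big(-\tfrac12\nabla^2+V-1+|\phi|^2\big)\phi,\qquad\phi(0)=1,\tag{5}
$$

has a smooth solution on $[0,T]$. Dynamical estimates are uniform in $x$ and $t\le T$, and hold for sufficiently large $k_c$. Their constants may depend on $L,T,V,e$, but not on $g$ or $k_c$.

A superscript $c$ marks quantities with a cutoff. Thus $\phi^c$ solves (5) with dispersion $\epsilon$ and projector $\mathcal P$. Write

$$
g_0=g(1+g\lambda),\qquad \sqrt{gn_0}=1+gb,\qquad \lambda,b=O(k_c),\tag{6}
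$$

and insert $\sqrt g\,\Psi_{\rm W}=\phi^c+\sqrt g\,\chi+g\chi_2+\dots$ into (4). At order $\sqrt g$,

$$
i\partial_t\chi=\mathcal L^c\chi\equiv\mathcal P\big[(\epsilon(-i\nabla)+V-1+2|\phi^c|^2)\chi+(\phi^c)^2\bar\chi\big].\tag{7}
$$

Define $\tilde n^c=\langle|\chi|^2\rangle-\delta_{\mathcal P}/2$ and $\tilde m^c=\langle\chi^2\rangle$. At order $g$, the mean $\phi_1^c=\langle\chi_2\rangle$ obeys

$$
i\partial_t\phi_1^c=\mathcal L^c\phi_1^c+\mathcal P\big[2\tilde n^c\phi^c+\big(\tilde m^c+\lambda(\phi^c)^2\big)\bar\phi^c\big],\qquad\phi_1^c(0)=b.\tag{8}
$$

The resulting density correction is $n_1^c=2\,{\rm Re}(\bar\phi^c\phi_1^c)+\tilde n^c$. Appendix C bounds what has been left out.

**Lemma 1.** For either regularisation, if $gk_c^9\le1$, then

$$
n_{\rm W}=\frac{|\phi^c|^2}{g}+n_1^c+O(gk_c^{12}).\tag{9}
$$

The exact quantum density, evolved by (1) from the state with Wigner ensemble (2), obeys the same formula with remainder $O(gk_c^{21})$.

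The target is the continuum version of these equations, with the usual pseudopotential prescription [8]. The covariances evolve by the continuum operator $\mathcal L$, and the anomalous average is replaced by its regular part:

$$
\tilde m_{\rm reg}(x)=\lim_{y\to0}\Big[\big\langle\chi(x+\tfrac y2)\chi(x-\tfrac y2)\big\rangle+\frac{\phi(x)^2}{4\pi|y|}\Big].\tag{10}
$$

Appendices A and B show that $\tilde n$ and $\tilde m_{\rm reg}$ exist and are smooth in $x$. The LHY density correction $n_1$ is then defined by

$$
i\partial_t\phi_1=\mathcal L\phi_1+2\tilde n\phi+\tilde m_{\rm reg}\bar\phi,\qquad\phi_1(0)=-\tfrac12\tilde n(0),\qquad n_1=2\,{\rm Re}(\bar\phi\phi_1)+\tilde n.\tag{11}
$$

No slow variation is assumed. In an infinite uniform gas, $\tilde n=1/(3\pi^2)$ and $\tilde m_{\rm reg}=1/\pi^2$, and (11) gives the LHY shift $4g/(3\pi^2)$ of the chemical potential.

## 3 LHY energy on a periodic lattice

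### 3.1 Bare interaction and the "extra" terms

In this section the box is infinite, $\mu>0$ is arbitrary, and $\int_k$ denotes $\int d^3k/(2\pi)^3$ over the zone. We use the density-independent coupling [9]

$$
g_0=\frac{g}{1-gI},\qquad I=\int_k\frac1{2\epsilon_k}=O(k_c),\tag{12}
$$

with $gI\le\frac12$, and set $n_0=n-\tilde n^c$.

Let the gas flow with a fixed velocity $p$. Its ensemble is (2) multiplied by $e^{ip\cdot x}$, with $\epsilon_k$ in (3) replaced by

$$
\gamma_k=\tfrac12(\epsilon_{k+p}+\epsilon_{k-p})-\tfrac12p^2 .
$$

Omit the superscripts $c$ in this subsection. By Wick's theorem, the energy density of the ensemble is exactly

$$
\frac{np^2}{2}+\int_k\gamma_kv_k^2+\frac{g_0}{2}\big[(n+\tilde m)^2+2n\tilde n-2\tilde n\tilde m-\tilde n^2\big].
$$

Both $\tilde n=\int_kv_k^2$ and $m_r\equiv\tilde m+\mu I=\frac\mu2\int_k(\epsilon_k^{-1}-\omega_k^{-1})$ stay bounded as $k_c\to\infty$. Substituting $n+\tilde m=n(1-gI)+m_r$ and $g_0/g=1+g_0I$ turns the energy density into

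$$
\frac{np^2}2+\frac{gn^2}2+\mathcal E+\frac{g_0}2\big(4\mu I\tilde n+m_r^2-2\tilde nm_r-\tilde n^2\big),\tag{13}
$$

where

$$
\mathcal E(\mu,p)=\frac12\int_k\Big[\sqrt{\gamma_k(\gamma_k+2\mu)}-\gamma_k-\mu+\frac{\mu^2}{2\epsilon_k}\Big].\tag{14}
$$

The "extra" contribution of order $gk_c^2$, which motivated the 3D fit in [3], has cancelled identically. The last term of (13) is only $O(gk_c)$.

### 3.2 Cutoff dependence

Let $U$ be an expression in $e$ and its derivatives. Suppose that its value $U_0$ for $e=q^2/2$ is homogeneous of degree $-4$ or $-6$. Define its finite part by

$$
(2\pi)^3[U]=\int_{[-1,1]^3\cap\{|q|>\rho\}}U\,d^3q-\int_{|q|>\rho}U_0\,d^3q.\tag{15}
$$

One may integrate by parts inside $[\,\cdot\,]$. The terms on the zone faces cancel by periodicity, and those at $|q|=\rho$ cancel between the two integrals. With $f=(2e)^{-1/2}$, set

$$
A=[f^4],\qquad B=\Big[\frac{\nabla^2e}{12e^2}\Big]=\frac43\big[|\nabla f|^2\big].\tag{16}
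$$

**Theorem 1.** For every admissible dispersion and fixed $\mu,p$,

$$
\mathcal E=\frac{8\mu^{5/2}}{15\pi^2}+\frac{A\mu^3+\frac12(B-A)\mu^2p^2}{k_c}+\frac{\mathcal E_3(\mu,p)}{k_c^3}+o(k_c^{-3}).\tag{17}
$$

With primes denoting derivatives along $p/|p|$,

$$
\mathcal E_3=-\frac52\mu^4[f^6]-2\mu^3p^2\Big[\frac{e''-1}{8e^3}\Big]-\frac{\mu^2p^4}2\Big[\frac{(e''-1)^2}{8e^3}-\frac{e''''}{48e^2}\Big].\tag{18}
$$

*Proof.* In the continuum, (14) equals $8\mu^{5/2}/(15\pi^2)$. For large $k_c$, the lattice and continuum integrands coincide on $|k|\le\rho k_c/2$. Outside this ball the integrand, including the factor $\frac12$, is

$$
\frac{\mu^2}2\Big(\frac1{2\epsilon}-\frac1{2\gamma}\Big)+\frac{\mu^3}{(2\gamma)^2}-\frac{5\mu^4}{2(2\gamma)^3}+O(|k|^{-8}).
$$

Insert $2\gamma=2k_c^2e+p^2(e''-1)+p^4e''''/(12k_c^2)+o(k_c^{-2})$ and subtract the continuum integral. Cubic symmetry gives $[(e''-1)/(4e^2)]=B-A$. Collecting powers of $k_c$ yields (17) and (18). ∎

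At $p=0$ no smoothness was used. The parabolic dispersion on the full cubic zone, which has $A<0$, therefore also has a $1/k_c$ error.

## 4 Dispersion matched to the continuum

### 4.1 Procedure

We construct an admissible dispersion with $A=B=0$.

1. Let $c_*\approx0.7018$ be the positive root of
$$
\frac{521}{1287}+c_*+\frac{4410}{2431}c_*^2=2.\tag{19}
$$
2. Put $G(y)=0$ for $y\le\frac12$ and $G(y)=1$ for $y\ge1$. In between, with $z=2y-1$, put
$$
G=35z^4-84z^5+70z^6-20z^7+630\,c_*z^4(1-z)^4 .
$$
3. Put $F(y)=1-\int_y^1G$, $F_0=F(\frac12)=\frac34-\frac{c_*}2$ and $J=\int_{1/2}^1(F/y)^4dy$. Define $\rho$ by
$$
\frac2{\pi\rho^3}=\frac83+\frac{1-J}{F_0^4}.\tag{20}
$$
4. In the zone, use
$$
\epsilon_k=\frac{(\rho k_c)^2}{2F(\rho k_c/|k|)^2}.\tag{21}
$$

This dispersion is parabolic up to $\rho k_c$, rises monotonically, and is constant beyond $2\rho k_c$. In a split-step code, it changes only the table of kinetic energies and the amplitudes (3).

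To check admissibility, note that $G\in C^3$, so $F\in C^4$, and that $F\ge F_0>0$. Moreover,

$$
G-1=(1-z)^4\big(630c_*z^4-1-4z-10z^2-20z^3\big)
$$

changes sign once for $0<z<1$. Hence $F(y)-y$ starts negative at $y=\frac12$, decreases, and then increases to zero at $y=1$. It follows that $0<J\le\frac12$, and (20) gives $0.24<\rho<0.31$. The dispersion is thus constant near the zone faces, and its periodic extension is $C^4$.

Here $f(q)=F(\rho/|q|)/\rho$. The substitution $y=\rho/|q|$ in (16) gives

$$
B=\frac{2}{3\pi^2\rho}\Big(\int_{1/2}^1G^2dy-1\Big),\qquad
A=\frac1{2\pi^2\rho}\Big\{J+F_0^4\Big(\frac2{\pi\rho^3}-\frac83\Big)-1\Big\}.
$$

The left side of (19) equals $\int_0^1G^2dz=2\int_{1/2}^1G^2dy$, so $B=0$. Equation (20) gives $A=0$.

### 4.2 Limit on the attainable accuracy

A dispersion has infinitely many free parameters, so one might expect to cancel $\mathcal E_3$ as well. This is impossible.

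**Theorem 2.** There is no admissible dispersion for which $\mathcal E_3(\mu,p)$ vanishes identically.

*Proof.* Define

$$
C_1=[f^6],\qquad C_2=\big[f^2|\nabla f|^2\big],\qquad C_3=\big[(\nabla^2f)^2+3|\nabla f|^4/f^2\big].
$$

Integration by parts gives

$$
\Big[\frac{e''}{e^3}\Big]=3\Big[\frac{e'^2}{e^4}\Big],\qquad
\Big[\frac{e''''}{e^2}\Big]=\Big[\frac{8e'^4}{e^5}-\frac{2e''^2}{e^3}\Big],\qquad
\Big[\frac{f''f'^2}{f}\Big]=\frac13\Big[\frac{f'^4}{f^2}\Big].
$$

From $e=1/(2f^2)$ we also have

$$
\frac{e'^2}{e^4}=16f^2f'^2,\qquad \frac{e'^4}{e^5}=\frac{32f'^4}{f^2},\qquad \frac{e''^2}{e^3}=8\Big(f''-\frac{3f'^2}{f}\Big)^2.
$$

The last two brackets in (18) therefore equal

$$
\big[6f^2f'^2-f^6\big]\qquad\text{and}\qquad\Big[\frac43f''^2+\frac{4f'^4}{f^2}-12f^2f'^2+f^6\Big].
$$

Now average over the direction of $p$. This replaces $f'^2$ by $|\nabla f|^2/3$ and $f'^4$ by $|\nabla f|^4/5$. It replaces $[f''^2]$ by

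$$
\tfrac1{15}\Big[(\nabla^2f)^2+2\sum_{ij}(\partial_i\partial_jf)^2\Big]=\tfrac15\big[(\nabla^2f)^2\big].
$$

The average of $\mathcal E_3$ is thus

$$
-\tfrac52C_1\mu^4-2(2C_2-C_1)\mu^3p^2-\tfrac12\big(\tfrac4{15}C_3-4C_2+C_1\big)\mu^2p^4 .
$$

If $\mathcal E_3\equiv0$, then $C_1=C_2=C_3=0$. However,

$$
C_3-6C_2+3C_1=\Big[(\nabla^2f)^2+\frac{3\,(|\nabla f|^2-f^4)^2}{f^2}\Big].\tag{22}
$$

Both squares vanish for the continuum function $f=1/|q|$, so nothing is subtracted in (15). The right side is therefore an ordinary integral of a nonnegative continuous function. That function is positive at a maximum of $e$, where $\nabla f=0$. Hence (22) is strictly positive, a contradiction. ∎

Changing $g_0$ at order $g^2$ by a state-independent amount only adds a multiple of $\mu^2$ to $\mathcal E$, which cannot cancel (18). The rate $k_c^{-3}$ of (21) is therefore optimal for the LHY energy among admissible lattices with an on-site interaction.

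## 5 Full LHY dynamics in the Wigner representation

For a source $s(x,t)$ and a real constant $z$, write

$$
X[s,z]=2\,{\rm Re}(\bar\phi\zeta),\qquad\text{where}\quad i\partial_t\zeta=\mathcal L\zeta+s,\quad\zeta(0)=z .
$$

### 5.1 Periodic lattice

A nonuniform evolving gas could have many more kinds of cutoff error than a uniform one. In fact, the same two constants control them.

**Theorem 3.** Use an admissible dispersion, the coupling (12), and $n_0=1/g-\tilde n^c(0)$. If $gk_c^9\le1$, then for every $N$

$$
n_{\rm W}=\frac{|\phi|^2}g+n_1+\frac{AX_A+BX_B}{k_c}+O\big(k_c^{-3}+gk_c^{12}+g^{-1}k_c^{-N}\big),\tag{23}
$$

where

$$
X_A=|\phi|^4+X\big[4|\phi|^4\phi+|\phi|^2\nabla^2\phi,\,-\tfrac12\big],\qquad X_B=X\big[-\tfrac14\bar\phi\,\nabla^2(\phi^2),\,0\big].
$$

The exact quantum density obeys (23) with $gk_c^{21}$ in place of $gk_c^{12}$.

*Proof.* Put $\sigma=\phi^2$ and $w=V+2|\phi|^2-2$. Appendices A and B give $\phi^c-\phi=O(k_c^{-N})$ and

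$$
\tilde n^c=\tilde n+\frac A{k_c}|\phi|^4+O(k_c^{-3}),\tag{24}
$$

$$
\tilde m^c+I(\phi^c)^2=\tilde m_{\rm reg}+\frac A{k_c}(2\sigma+2w\sigma-i\partial_t\sigma)-\frac B{4k_c}\nabla^2\sigma+O(k_c^{-3}).\tag{25}
$$

These hold in the norm $\|\cdot\|_0$ of Appendix A, which bounds the supremum. By (5),

$$
2\sigma+2w\sigma-i\partial_t\sigma=\phi\nabla^2\phi+2|\phi|^2\phi^2 .
$$

Our parameters are $\lambda=I+O(gk_c^2)$ and $b=-\tilde n^c(0)/2+O(g)$. Insert (24) and (25) into (8) and subtract (11). The terms of order $1/k_c$ are the sources and initial values in $X_A$ and $X_B$. The remaining terms are $O(k_c^{-3}+gk_c^2)$, since $\mathcal L^c-\mathcal L$ is $O(k_c^{-N})$ on smooth functions. The propagator of $\mathcal L^c$ is bounded in $\|\cdot\|_0$ uniformly in $k_c$. Therefore

$$
n_1^c=n_1+\frac{AX_A+BX_B}{k_c}+O(k_c^{-3}+gk_c^2),
$$

and Lemma 1 completes the proof. ∎

For the dispersion (21), the $1/k_c$ term is absent for every potential. Taking $k_c$ of order $g^{-1/15}$, the full nonlinear TWA then satisfies

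$$
n_{\rm W}=\frac{|\phi|^2}{g}+n_1+O(g^{1/5}).\tag{26}
$$

The exact lattice gas has the same limit, with error $O(g^{1/8})$ for $k_c$ of order $g^{-1/24}$.

### 5.2 Spherical cutoff

The energy matching of [3] gives $\lambda\simeq k_c/(2\pi^2)$ at small $g$, so it is of the form (6). Its use of $g_0n_0$ in place of $\mu$ in (3) changes the noise only at relative order $g$ and does not affect $n_1^c$.

**Theorem 4.** Use the spherical cutoff, and let $V_0=V(\cdot,0)$ be nonconstant. There is a $\delta>0$ such that, for any real $\lambda,b=O(k_c)$,

$$
\liminf_{k_c\to\infty}\ \sup_{x,\;t\le T}|n_1^c-n_1|\ge\delta .\tag{27}
$$

*Proof.* Let $|D|=\sqrt{-\nabla^2}$. Appendix B.2 gives $\tilde n^c=\tilde n+o(1)$ and

$$
\tilde m^c+\lambda(\phi^c)^2=\tilde m_{\rm reg}+\Big(\lambda'+\frac{|D|}{8\pi^2}\Big)\phi^2+o(1),\tag{28}
$$

where $\lambda'$ is $\lambda$ plus a cutoff-dependent real constant. As in the previous proof, with $b'=b+\tilde n(0)/2$,

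$$
n_1^c-n_1=X\Big[\frac{\bar\phi\,|D|\phi^2}{8\pi^2},0\Big]+\lambda'X\big[|\phi|^2\phi,0\big]+b'X[0,1]+o(1).\tag{29}
$$

The linearised continuity equation reads

$$
\partial_tX=-\nabla\cdot{\rm Im}(\bar\phi\nabla\zeta+\bar\zeta\nabla\phi)+2\,{\rm Im}(\bar\phi s).
$$

Since $\phi=1-itV_0+O(t^2)$, the three functions in (29) behave at short times as

$$
-\frac{t^2}{4\pi^2}|D|V_0+O(t^3),\qquad O(t^3),\qquad 2+O(t).
$$

As $|D|V_0\ne0$, the first function lies outside the span of the other two. That span is finite-dimensional, so the distance to it in the supremum norm is some $\delta>0$. The lattice sites become dense as $k_c\to\infty$, and (27) follows. ∎

The size of this error can be read off from the phonons. Linearising the added term $g\bar\phi|D|\phi^2/(8\pi^2)$ about $\phi=1$ replaces $K^2/2$ by $K^2/2+g|K|/(4\pi^2)$. To first order in $g$, the relative frequency shift at small $K$ is $g/(4\pi^2|K|)$. The physical LHY shift of the sound speed is $g/\pi^2$. The artefact is thus the larger of the two at wavelengths above about $8\pi$ healing lengths. Theorem 4 concerns 3D and does not bear on the one-dimensional simulations of [3].

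## 6 Conclusions

A cubic Wigner equation with the coupling (12) and the dispersion (21) reproduces the LHY energy and density dynamics in 3D. The LHY energy is never supplied as input. The findings are:

- The quadratically divergent "extra" energy cancels, at all densities, for one closed-form bare interaction.
- With a spherical cutoff, matching the energy does not make the dynamics converge at LHY order.
- On a periodic lattice the dynamics does converge. Two constants determine the whole $1/k_c$ error, and cancelling them leaves $O(k_c^{-3})$.
- No admissible dispersion improves this rate for the energy.

The dynamical bounds are for fixed box size and duration, and for exact ensemble averages. They do not exclude the spurious thermalisation of the TWA at long times [5]. The exponents 12 and 21 are crude and should not be used to select a practical cutoff. The quantum comparison is with the lattice Hamiltonian (1), rather than with a general continuum potential. Numerical tests, optimisation of the profile $G$, and the extension to droplets remain to be done.

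## Appendix A: Fluctuations at high momentum

This appendix applies to both regularisations and to the continuum. Superscripts $c$ appear only in comparisons, and $O(k_c^{-\infty})$ means $O(k_c^{-N})$ for every $N$.

### A.1 Norms and the condensate

Let $\langle k\rangle=1+|k|$. For $\varphi=\sum_K\hat\varphi(K)e^{iK\cdot x}$, set $\|\varphi\|_r=\sum_K\langle K\rangle^r|\hat\varphi(K)|$. These norms are submultiplicative and are preserved by free evolution. Neither projection nor sampling on the lattice increases them. Continuum functions are compared with lattice functions by sampling.

Since $\phi$ is smooth and $\epsilon_k=k^2/2$ for $|k|\le\rho k_c$, the sampled $\mathcal P\phi$ solves the lattice GPE up to $O(k_c^{-\infty})$. (For the spherical cutoff, take $\rho=\frac12$.) Grönwall's inequality and a continuity argument give $\|\phi^c-\phi\|_0=O(k_c^{-\infty})$. Because $\langle K\rangle\le Ck_c$ on the lattice, the same holds in every $\|\cdot\|_r$ and, by the equation, for all time derivatives. Grönwall's inequality then also bounds the propagator of $\mathcal L^c$ uniformly.

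Write kernels as $M(x,y)=L^{-3}\sum_{p,q}M_{pq}e^{ip\cdot x-iq\cdot y}$, with $p,q\in\mathcal M$. A bar conjugates the position-space kernel, and a function acts by multiplication, $\varphi_{pq}=\hat\varphi(p-q)$. Define

$$
\|M\|_{s,r}=\sum_K\langle K\rangle^r\sup_q\,\langle q\rangle^s|M_{q+K,q}| .
$$

We write $M\in\mathcal S_s$ if this is bounded for every $r$, uniformly in $t$ and $k_c$. The inequality $\langle p+q\rangle\le\langle p\rangle\langle q\rangle$ implies

$$
\|MM'\|_{s+s',r}\le\|M\|_{s,r}\|M'\|_{s',r+s}.\tag{A1}
$$

In particular, left and right multiplication by a smooth function are bounded in each of these norms.

### A.2 Approximate covariances

Let $\alpha=\langle\chi(x)\chi(y)\rangle$ and $\nu=\langle\chi(x)\bar\chi(y)\rangle-\frac12\mathcal P(x,y)$. Put $E_k=\epsilon_k+1$ and $h=E+w$, with $w$ and $\sigma$ as in Sec. 5.1. Equation (7) gives

$$
i\partial_t\alpha=h\alpha+\alpha h+\sigma+\sigma\bar\nu+\nu\sigma,\qquad
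i\partial_t\nu=h\nu-\nu h+\sigma\bar\alpha-\alpha\bar\sigma.\tag{A2}
$$

We solve these at high momentum in terms of a pair amplitude, in the spirit of [12]. Define

$$
(\mathcal RM)_{pq}=\frac{M_{pq}}{E_p+E_q},\qquad \mathcal DM=i\partial_tM-wM-Mw .
$$

As $E_q$ is comparable to $\langle q\rangle^2$, $\mathcal R$ maps $\mathcal S_s$ into $\mathcal S_{s+2}$. Set

$$
\begin{aligned}
&Z_1=-\mathcal R\sigma,\qquad Z_2=\mathcal R\mathcal DZ_1,\qquad Y=Z_1+Z_2,\qquad S=\mathcal DZ_2,\\
&\nu_*=Y\bar Y,\qquad Z_3=\mathcal R(S-\sigma\bar\nu_*-\nu_*\sigma),\qquad\alpha_*=Y+Z_3 .
\end{aligned}
$$

By (A1), $Z_j\in\mathcal S_{2j}$ and $S,\nu_*\in\mathcal S_4$, together with their time derivatives. By construction, $i\partial_tY=hY+Yh+\sigma+S$. Hence $(\alpha_*,\nu_*)$ solves (A2) up to the residuals

$$
\mathcal DZ_3\qquad\text{and}\qquad S\bar Y-Y\bar S-\sigma\bar Z_3+Z_3\bar\sigma,\tag{A3}
$$

which both lie in $\mathcal S_6$.

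The initial data agree to the same order. At $t=0$, $Z_1=-1/(2E)$, while (3) gives $\alpha=-1/(2E)+O(E^{-3})$ and $\nu=1/(4E^2)+O(E^{-4})$. Also $w=V_0$ and $i\partial_t\sigma=2\mathcal PV_0$. Thus, up to $O(k_c^{-\infty})$,

$$
Z_2(0)_{pq}=\frac{\hat V_0(p-q)}{E_p+E_q}\Big(\frac1{2E_p}+\frac1{2E_q}-\frac2{E_p+E_q}\Big)=\frac{\hat V_0(p-q)\,(E_p-E_q)^2}{2E_pE_q(E_p+E_q)^2}.
$$

This lies in $\mathcal S_6$, because $|E_p-E_q|\le C\langle q\rangle\langle p-q\rangle^2$. This cancellation is what permits a sudden quench.

The remainder $R=(\alpha-\alpha_*,\nu-\nu_*)$ therefore obeys a linear equation with source and initial value in $\mathcal S_6$. The terms containing $E$ generate only phases of the matrix elements, and the other terms are bounded by (A1). Duhamel iteration gives a unique solution $R\in\mathcal S_6$. This also constructs the continuum covariances.

### A.3 Comparison with the continuum

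Let $dM(x)=M(x,x)$ and $|M|_1=\sum_{p,q}|M_{pq}|$, so that $\|dM\|_0\le L^{-3}|M|_1$. Multiplication by $\varphi$ on either side has norm at most $\|\varphi\|_0$ in $|\cdot|_1$. Let $\Theta$ project onto $|k|\le\rho k_c/2$. Summing the tail $\langle q\rangle^{-6}$ gives

$$
|M-\Theta M\Theta|_1=O(k_c^{-3})\qquad\text{for }M\in\mathcal S_6.\tag{A4}
$$

Each matrix element of $Z_j$, $\nu_*$ and (A3) is a sum over at most six momentum transfers. Consider elements between two factors $\Theta$. When all transfers are below $\rho k_c/12$, only the parabolic dispersion occurs. Larger transfers contribute $O(k_c^{-\infty})$. These elements therefore agree with their continuum versions up to $O(k_c^{-\infty})$.

Now multiply the equations for $R^c$ and $R$ by $\Theta$ on both sides and subtract them. The kinetic terms coincide. The coefficients, sources and initial values differ by $O(k_c^{-\infty})$. The couplings to $R-\Theta R\Theta$ and its lattice counterpart are $O(k_c^{-3})$ by (A4). Grönwall's inequality gives $|\Theta R^c\Theta-\Theta R\Theta|_1=O(k_c^{-3})$.

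Finally, apply (A4) to $R$, $Z_3$ and $\nu_*-Z_1\bar Z_1$. It follows that the lattice and continuum values of

$$
d(\alpha-Z_1-Z_2)\qquad\text{and}\qquad d(\nu-Z_1\bar Z_1)\tag{A5}
$$

differ by $O(k_c^{-3})$ in $\|\cdot\|_0$.

## Appendix B: Lattice sums

It remains to compare $dZ_1$, $dZ_2$ and $d(Z_1\bar Z_1)$. The first has Fourier coefficients $-\Pi^c(K)\hat\sigma^c(K)$, where

$$
\Pi^c(K)=L^{-3}\sum_{q,\;q+K\in\mathcal M}\frac1{E_{q+K}+E_q}.
$$

In the continuum, the denominator is $k^2+\kappa^2$, with $k=q+K/2$ and $\kappa^2=2+K^2/4$. Let $\theta$ be smooth and radial, equal to 1 for $|q|\le\rho/4$ and to 0 for $|q|\ge\rho/2$. Poisson summation gives

$$
\begin{aligned}
\Pi_{\rm reg}(K)&\equiv\lim_{Q\to\infty}\Big[L^{-3}\sum_{k\in\Gamma+K/2}\frac{\theta(k/Q)}{k^2+\kappa^2}-\int_{\mathbb R^3}\frac{d^3k}{(2\pi)^3}\frac{\theta(k/Q)}{k^2}\Big]\\
&=-\frac\kappa{4\pi}+\sum_{y\in L\mathbb Z^3\setminus\{0\}}\cos\Big(\frac{K\cdot y}2\Big)\frac{e^{-\kappa|y|}}{4\pi|y|}.
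\end{aligned}\tag{B1}
$$

The point splitting (10) gives the same Yukawa sum, so $Z_1$ contributes $-\Pi_{\rm reg}\hat\sigma$ to $\tilde m_{\rm reg}$. Since $\alpha-Z_1$ and $\nu$ lie in $\mathcal S_4$, their diagonals converge absolutely. Hence $\tilde m_{\rm reg}$ and $\tilde n$ are bounded in every $\|\cdot\|_r$.

The other two kernels are

$$
Z_2=-\mathcal R^2(i\partial_t\sigma)+\mathcal R\big(w\,\mathcal R\sigma+(\mathcal R\sigma)w\big),\qquad Z_1\bar Z_1=(\mathcal R\sigma)(\mathcal R\bar\sigma).\tag{B2}
$$

Their diagonals consist of Fourier coefficients of smooth functions, weighted by sums of the form

$$
\Lambda(a)=L^{-3}\sum_q\frac1{(E_{q+a_1}+E_{q+a_2})(E_{q+a_3}+E_{q+a_4})}.
$$

The shifts $a_j$ are sums of momentum transfers. The Cauchy-Schwarz inequality bounds $\Lambda$ uniformly.

### B.1 Periodic lattice

We claim that

$$
\Pi^c(K)=I+\Pi_{\rm reg}(K)-\frac{2A+BK^2/4}{k_c}+O\big(\langle K\rangle^4k_c^{-3}\big),\tag{B3}
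$$

$$
\Lambda^c(a)=\Lambda(a)+\frac A{k_c}+O\big(\langle a\rangle^4k_c^{-3}\big).\tag{B4}
$$

If $|K|$ or a shift exceeds $\rho k_c/8$, the corresponding claim follows from $\Pi^c=O(k_c)$, $\Pi_{\rm reg}=O(\langle K\rangle)$ and $\Lambda=O(1)$.

Otherwise, split each sum with the weights $\theta(k/k_c)$ and $1-\theta(k/k_c)$. Take $k=q+K/2$ for $\Pi$ and $k=q$ for $\Lambda$. The parts weighted by $\theta$ are identical on the lattice and in the continuum. In the other parts, Taylor expansion gives the summands

$$
\frac1{2\epsilon}-\frac{2+\frac14(K\cdot\nabla)^2\epsilon}{4\epsilon^2}+O\Big(\frac{\langle K\rangle^4}{|k|^6}\Big),\qquad
\frac1{4\epsilon^2}-\frac{\sum_ja_j\cdot\nabla\epsilon}{8\epsilon^3}+O\Big(\frac{\langle a\rangle^2}{|k|^6}\Big).
$$

The remainders sum to the stated errors. The term linear in $a_j$ is odd in $k$ and sums to zero.

The remaining sums may be replaced by integrals. For a periodic $C^j$ function in 3D with $j\ge2$, Poisson summation and the Cauchy-Schwarz inequality bound the error of a grid of spacing $\ell$ by $O(\ell^j)$. Here $\ell=2\pi/(Lk_c)$. The error is $k_c\,O(k_c^{-4})$ for $1/(2\epsilon)$ and $k_c^{-1}O(k_c^{-2})$ for the other terms. In the continuum it is $O(k_c^{-\infty})$.

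The term $1/(2\epsilon)$ combines with the subtraction in (B1) to give $I$. The other terms give the finite parts (16), by cubic symmetry. This proves (B3) and (B4).

The leading correction in (B4) does not depend on the shifts, so it turns the convolutions in (B2) into pointwise products. Up to $O(k_c^{-3})$,

$$
dZ_2^c-dZ_2=\frac A{k_c}(2w\sigma-i\partial_t\sigma),\qquad d(Z_1\bar Z_1)^c-d(Z_1\bar Z_1)=\frac A{k_c}|\sigma|^2 .
$$

Together with (B3) and (A5), this proves (24) and (25).

### B.2 Spherical cutoff

Here $\Lambda^c\to\Lambda$ by dominated convergence. For $\Pi^c$ at fixed $K\ne0$, use

$$
\frac1{E_p+E_q}=\frac1{4E_p}+\frac1{4E_q}-\frac{(E_p-E_q)^2}{4E_pE_q(E_p+E_q)},\qquad p=q+K .
$$

The last term is $O(\langle q\rangle^{-4})$, so its sum converges to the continuum sum. Including its sign, that sum equals $\Pi_{\rm reg}(K)-\Pi_{\rm reg}(0)$. To see this, insert the identity in (B1). The first two terms then differ from their $K=0$ values by a second difference of $\theta$, which contributes $O(1/Q)$.

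By the symmetry $q\to-q-K$, the first two terms contribute to $\Pi^c(K)$ the amount

$$
\Pi^c(0)-L^{-3}\sum_{q\in\mathcal M,\;q+K\notin\mathcal M}\frac1{2E_q}.
$$

In this sum, $2E_q=k_c^2+O(k_c)$. Each chain $q+\mathbb ZK$ that meets the ball supplies one term, its last point inside. Projected onto the plane perpendicular to $K$, the chains form a lattice of density $|K|L^3/(2\pi)^3$, counted with multiplicity. A chain meets the ball if its projection lies within radius $\sqrt{k_c^2-K^2/4}$, and only if it lies within $k_c$. The number of terms is therefore

$$
\frac{\pi k_c^2|K|L^3}{(2\pi)^3}+O(k_c).
$$

Wrapping around the zone affects only $O(k_c)$ points, which lie in lenses of bounded thickness and radius $O(\sqrt{k_c})$ at the six faces. Thus

$$
\Pi^c(K)-\Pi^c(0)\ \longrightarrow\ \Pi_{\rm reg}(K)-\Pi_{\rm reg}(0)-\frac{|K|}{8\pi^2},
$$

which is the linear term found for two-body scattering in [10].

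The boundary sum and the sum of the last term of the identity are both bounded by a polynomial in $|K|$, uniformly in $k_c$. Dominated convergence against $\hat\sigma(K)$, together with (A5), gives $\tilde n^c=\tilde n+o(1)$ and (28), with $\lambda'=\lambda-\Pi^c(0)+\Pi_{\rm reg}(0)$.

## Appendix C: Remainder of the expansion in $g$

### C.1 Wigner dynamics

Put $\psi=\sqrt g\,\Psi_{\rm W}$ and $\eta=\sqrt g\,(\|\chi(0)\|_0+k_c^3)$. There are $O(k_c^3)$ modes, with bounded $u_k$ and $v_k$, so $\langle\eta^j\rangle\le C_j(gk_c^6)^{j/2}$. The noise in $\psi(0)$ is $O(\eta)$, while $gb$, $g\lambda$ and $g\delta_{\mathcal P}$ are $O(\eta^2)$.

The equation for $\psi$ has a polynomial nonlinearity in the Banach algebra with norm $\|\cdot\|_0$, and its free flow is isometric. For $\eta$ below a cutoff-independent $\eta_0$, the solution is therefore smooth in its data and parameters, with uniformly bounded derivatives. Taylor's theorem gives

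$$
\psi=\phi^c+\sqrt g\,\chi+g\chi_2+g^{3/2}\chi_3+O(\eta^4).
$$

Here $\chi_j$ is a polynomial in the noise with parity $(-1)^j$, and $g^{j/2}\|\chi_j\|_0\le C\eta^j$ for every realisation.

For $\eta>\eta_0$, conservation of $\sum_x|\psi|^2$ gives $\|\psi\|_0\le Ck_c^{3/2}\eta$. Thus, for every realisation, $|\psi|^2$ differs from its expansion through order $g^{3/2}$ by at most $C(\eta^4+k_c^3\eta^6)$. On averaging, the odd orders vanish. The remainder is $O(g^2k_c^{12}+g^3k_c^{21})=O(g^2k_c^{12})$, since $gk_c^9\le1$. Dividing by $g$ proves (9).

### C.2 Quantum dynamics

Following Hepp's method [13], displace the field as $\hat\Psi=g^{-1/2}(\phi^c+gb)+\hat\chi$. The initial state $\Omega$ of $\hat\chi$ is a centred Gaussian. The terms of order $g^{-1/2}$ in the generator cancel by the GPE. Up to a constant, what remains is the quadratic Hamiltonian generating (7), plus a finite sum $\sum_{j\ge1}g^{j/2}\hat H_j$. Each term of $\hat H_j$ is a box integral of $m$ fields, with a coefficient $O(k_c^l)$, where $j=m+2l-2$.

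In the interaction picture, $\|\hat\chi(x,t)\Omega\|^2=\tilde n^c$ and $\|\hat\chi^\dagger(x,t)\Omega\|^2=\tilde n^c+\delta_{\mathcal P}$. Both are $O(k_c^3)$ by Appendix A. By Wick's theorem, any product of $m$ fields applied to $\Omega$ has norm $O(k_c^{3m/2})$. Each factor $\hat H_j$ therefore costs at most $k_c^{3m/2+l}\le k_c^{9j/2}$.

The Dyson series truncated after order $g^{3/2}$ consequently solves the Schrödinger equation with a residual of norm $O(g^2k_c^{18})$. By unitarity, it differs from the exact state by the same order.

The operator $g\hat\Psi^\dagger\hat\Psi(x)$ maps the truncated state to a vector of norm $O(1)$. On the exact state, the norm is at most $\delta_{\mathcal P}\langle g^2\hat N^2\rangle^{1/2}=O(k_c^3)$, since the particle number $\hat N$ is conserved. The truncated series thus gives the expectation of this operator up to $O(g^2k_c^{21})$.

Odd powers of $\sqrt g$ vanish by the parity $\hat\chi\to-\hat\chi$. At order $g$, the Heisenberg equation for $\sqrt g\langle\hat\Psi\rangle$ is (8), because $\langle\hat\chi^\dagger\hat\chi\rangle=\tilde n^c$ and $\langle\hat\chi^2\rangle=\tilde m^c$ at leading order. The density is therefore $|\phi^c|^2/g+n_1^c+O(gk_c^{21})$, which completes the proof of Lemma 1. ∎
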